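\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{nummer}{ }[section]
\newtheorem*{mainthm}{\sc Main Theorem}
\newtheorem{prp}[nummer]{\sc Proposition}
\newtheorem{lem}[nummer]{\sc Lemma}
\newtheorem{fct}[nummer]{\sc Fact}
\newtheorem{defi}[nummer]{\sc Definition}
\newtheorem{rmk}{\sc Remark}
\newtheorem{problem}{\sc Problem}

\renewcommand{\qedsymbol}{$\dashv$}
\newcommand\func{{}^\omega\omega}
\newcommand\ran{\operatorname{ran}}
\newcommand\cU{\mathcal{U}}
\newcommand\bV{\mathbf{V}}
\newcommand\forcing{\mathbb{L}(\bar{\mathcal{U}})}
\newcommand\cat{{}^{\smallfrown}}

\begin{document}

\begin{center}
{\Large\sc A short proof that there may be\\[0.5ex] exactly $n$ $Q$-points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
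{\small {\bf Abstract.}
We give a short proof of the theorem of Halbeisen, Horvath and \"Ozalp that the number of isomorphism classes of $Q$-points can be any prescribed natural number. The proof uses Laver trees that branch into $n$ Ramsey ultrafilters in turn, and it relies only on textbook facts about countable support iterations.}
\end{quote}

\begin{quote}
{\small {\bf key-words\/}: $Q$-point, Ramsey ultrafilter, Laver forcing, Laver property, iterated proper forcing\\
{\bf 2010 Mathematics Subject Classification\/}: {\bf 03E35}\ 03E17\ 03E05}
\end{quote}

\section{Introduction}

Halbeisen, Horvath and \"Ozalp~\cite{HHO} recently proved that for each finite $n$ there is a model with exactly $n$ $Q$-points up to isomorphism, extending the construction of a unique $Q$-point by Halbeisen, Horvath and Shelah~\cite{HHS}. In this paper, we give a simpler proof of their theorem. The case $n=0$ is due to Miller~\cite{miller}, and the cases $n=1,2$ also hold in Mildenberger's models with few near-coherence classes~\cite{mildenberger}.

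We keep the plan of \cite{HHS,HHO}. One repeatedly pseudo-intersects $n$ Ramsey ultrafilters, uses the Laver property (as Miller did) to cover an element of a given $Q$-point by a sparse set $C$ from an intermediate model, and shows that $C$ stays close to a generic real. In \cite{HHO}, the iterand is a Mathias-type forcing of Shelah and Spinas~\cite{SS}. Its analysis rests on their theorem about a game for non-isomorphic Ramsey ultrafilters, on three applications of that theorem, and on finite approximations to an elementary submodel.

We work with Laver trees instead and need none of these tools. A name for $C$ has a value $C_t$ at each node $t$, and the main observation is that sparseness makes every $C_t$ \emph{finite}. A single pruning lemma then yields both the Laver property and the closeness of $C$ to the generic real. Two further steps disappear. The ultrafilters need not be kept non-isomorphic during the iteration, since genericity separates them. And the given $Q$-point need not be reflected to an intermediate model, since Fodor's lemma leads directly to an isomorphism.

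Trees branching into ultrafilters are classical (see Blass~\cite{blass88}), as is their pure decision property (see Judah and Shelah~\cite{JS}). The counting in Lemma~\ref{lem:changes} is a variant of an argument of Horvath and \"Ozalp~\cite[Section~2]{laveruf}, who determined when Laver forcing relative to one ultrafilter has the Laver property (see also~\cite{GNR}). We prove everything we use about the trees.

\section{A Laver-Type Model with Exactly $n$ $Q$-points}

\begin{mainthm}[\cite{HHO}]
For every $n\in\omega$, it is consistent with \textsf{ZFC} that the $Q$-points form exactly $n$ isomorphism classes.
\end{mainthm}

Laver's model has no $Q$-points~\cite{miller}, so, as in \cite{HHO}, we fix $n>0$.

All ultrafilters are non-principal ultrafilters on $\omega$. An ultrafilter is a \emph{$Q$-point} if, for every partition of $\omega$ into finite intervals, it contains a set meeting each interval at most once. It is \emph{Ramsey} if every $f\in\func$ is constant or one-to-one on one of its elements. Ramsey ultrafilters are $Q$-points, and under \textsf{CH} every infinite subset of $\omega$ belongs to one. We write $f(\cU):=\{X\subseteq\omega: f^{-1}[X]\in\cU\}$, and call $\cU$ and $E$ \emph{isomorphic} if $\pi(\cU)=E$ for a permutation $\pi$ of $\omega$.

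An extension of a model $\bV$ has the \emph{Laver property over $\bV$} if for each of its functions $g\in\func$ that is bounded by a function from $\bV$, there is a sequence $c\in\bV$ with $g(i)\in c(i)$ and $|c(i)|\leq 2^i$ for all $i\in\omega$. A forcing notion has the Laver property if all its generic extensions do.

\begin{defi}
Let $\bar{\cU}=\langle\cU_k:k\in n\rangle$ be any sequence of Ramsey ultrafilters. A \emph{node} is a finite, strictly increasing sequence $t$ of natural numbers. Put $\cU(t):=\cU_k$, where $|t|\equiv k \pmod n$. If $t\neq\emptyset$, then $\max t$ is the last entry of $t$, and $t^-$ is $t$ without this entry.

A condition in $\forcing$ is a set $T$ of nodes with an element $s$, its \emph{stem}, such that
\begin{itemize}
\item every $t\in T\setminus\{s\}$ extends $s$ and satisfies $t^-\in T$,
\item $\{j\in\omega: t\cat j\in T\}\in\cU(t)$ for every $t\in T$.
\end{itemize}
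The order is inclusion. The generic real $\eta\in\func$ is the union of the stems of the conditions in the generic filter, and $\eta_k:=\{\eta(i): i\equiv k\pmod n\}$ for $k\in n$.
\end{defi}

Finitely many conditions with the same stem intersect in a condition with that stem. Hence $\forcing$ is c.c.c., and therefore proper. For $t\in T$, the set $T|_t:=\{r\in T:r\supseteq t\}$ is a condition with stem $t$. A condition $T$ with stem $s$ forces that $\eta{\restriction}i\in T$ for all $i\geq|s|$.

Given sets $A_t\in\cU(t)$ for $t\in T$, we \emph{prune} $T$ by discarding $t\cat j$ and all its extensions whenever $t\in T$ and $j\notin A_t$. The result is a condition with the same stem. We start with three basic properties of $\forcing$.

\begin{lem}\label{lem:generic}
$\forcing$ forces the following, for all distinct $k,l\in n$.
\begin{enumerate}[label=(\roman*)]
\item $\eta_k\subseteq^* u$ for every $u\in\cU_k$.
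\item $\pi[\eta_k]\cap\eta_l$ is finite for every ground model permutation $\pi$ of $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be any condition, with stem $s$. For (i), prune $T$ with $A_t:=u$ if $|t|\equiv k\pmod n$, and $A_t:=\omega$ otherwise. For (ii), prune $T$ with the cofinite sets $A_t:=\omega\setminus(\pi[\ran t]\cup\pi^{-1}[\ran t])$. The resulting condition forces $\pi(\eta(i))\neq\eta(i')$ whenever $i\neq i'$ and $\max\{i,i'\}\geq|s|$.
\end{proof}

\begin{lem}\label{lem:decision}
Let $\tau$ be a name for an element of a fixed finite set. For every node $s$, there is a unique value $\tau_s$ such that some condition with stem $s$ forces $\tau=\tau_s$. Moreover, $\tau_{s\cat j}=\tau_s$ for $\cU(s)$-many $j$.
\end{lem}

\begin{proof}
Call $s$ \emph{good} if some condition with stem $s$ decides $\tau$, and \emph{bad} otherwise. Suppose that $s\cat j$ is good for $\cU(s)$-many $j$. As there are only finitely many possible values, we find a value $a$, a set $A\in\cU(s)$, and for each $j\in A$ a condition $T_j$ with stem $s\cat j$ that forces $\tau=a$. The condition $\{s\}\cup\bigcup_{j\in A}T_j$ also forces $\tau=a$, since each of its extensions is compatible with some $T_j$. So $s$ is good.

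Thus every bad node $t$ has $\cU(t)$-many bad immediate successors, and is therefore the stem of a condition consisting of bad nodes. No extension of such a condition could decide $\tau$, which is absurd. Hence all nodes are good.

The value $\tau_s$ is unique because conditions with the same stem are compatible. Finally, if $T$ has stem $s$ and forces $\tau=\tau_s$, then $T|_{s\cat j}$ forces $\tau=\tau_s$ for each $s\cat j\in T$.
\end{proof}

We say that $\tau$ \emph{changes at} a node $t\neq\emptyset$ if $\tau_t\neq\tau_{t^-}$.

\begin{lem}\label{lem:changes}
Let $\dot g$ be a name for an element of $\func$ bounded by a fixed ground model function, and let $T$ be a condition with stem $s$. There is a condition $T'\subseteq T$ with stem $s$ such that, for each $i\in\omega$, $\dot g(i)$ changes at fewer than $2^i$ nodes of $T'\setminus\{s\}$. Consequently, $\forcing$ has the Laver property.
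\end{lem}

\begin{proof}
Enumerate $T$ without repetitions as $\langle t_l:l\in\omega\rangle$. Let $d_l(j)$ be the least $i$ such that $t_l\cat j$ is a node at which $\dot g(i)$ changes, and let $d_l(j):=\infty$ if there is no such $i$. By Lemma~\ref{lem:decision}, $\{j:d_l(j)>N\}\in\cU(t_l)$ for every $N\in\omega$. Since $\cU(t_l)$ is Ramsey, there is thus a set $A_{t_l}\in\cU(t_l)$ on which $d_l$ is greater than $l$ and takes no finite value twice. Prune $T$ with these sets to obtain $T'$.

If $\dot g(i)$ changes at $t_l\cat j\in T'$, then $l<d_l(j)\leq i$, and the pair $\langle l,d_l(j)\rangle$ determines the node $t_l\cat j$. There are only $i(i+1)/2<2^i$ such pairs, so $T'$ is as required.

It follows that $c(i):=\{\dot g(i)_t:t\in T'\}$ has at most $2^i$ elements. Any extension of $T'$ that decides $\dot g(i)$ has its stem in $T'$, so $T'$ forces $\dot g(i)\in c(i)$ for all $i$.
\end{proof}

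We now turn to the model. The following standard facts are all we need about iterations. For (i) and (ii), see \cite{abraham,goldstern}. Item (iii) is Shelah's preservation theorem for the Laver property (see \cite[Theorem~6.3.34]{BJ}), applied to the tails of the iteration (see \cite[Theorem~4.6]{goldstern}).

\begin{fct}\label{fct:iteration}
Let $\bV\models\textsf{CH}$, and let $G$ be generic for a countable support iteration of length $\omega_2$ whose iterands are forced to be proper and of size at most $\mathfrak{c}$. For $\xi\leq\omega_2$, write $\bV_\xi:=\bV[G|_\xi]$.
\begin{enumerate}[label=(\roman*)]
\item $\omega_1$ and $\omega_2$ are preserved, and $\bV_\xi\models\textsf{CH}$ for all $\xi<\omega_2$.
\item If $\xi\leq\omega_2$ has uncountable cofinality, then every real of $\bV_\xi$ lies in $\bV_\iota$ for some $\iota<\xi$.
\item If all iterands are forced to have the Laver property, then $\bV[G]$ has the Laver property over each $\bV_\xi$.
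\end{enumerate}
\end{fct}

Starting from a model of \textsf{CH}, we iterate the forcing notions $\mathbb{L}(\bar{\cU}^\xi)$, $\xi<\omega_2$, with countable support, and denote the generic real of stage $\xi$ by $\eta^\xi$. Here, $\bar{\cU}^\xi=\langle\cU^\xi_k:k\in n\rangle$ is any sequence of Ramsey ultrafilters of $\bV_\xi$ such that
\[\eta^\iota_k\in\cU^\xi_k\quad\text{for all }\iota<\xi\text{ and }k\in n.\tag{$*$}\]
By Lemma~\ref{lem:generic}(i), this implies $\cU^\iota_k\subseteq\cU^\xi_k$ and $\eta^\xi_k\subseteq^*\eta^\iota_k$ for $\iota<\xi$.

Such a choice is possible at every stage. If $\xi$ is zero, a successor or of cofinality $\omega$, then the $\subseteq^*$-decreasing sequence $\langle\eta^\iota_k:\iota<\xi\rangle$ has an infinite pseudo-intersection in $\bV_\xi$, which by \textsf{CH} belongs to a Ramsey ultrafilter $\cU^\xi_k$. If $\xi$ has uncountable cofinality, then $\cU^\xi_k:=\bigcup_{\iota<\xi}\cU^\iota_k$ satisfies $(*)$ and is a Ramsey ultrafilter of $\bV_\xi$ by Fact~\ref{fct:iteration}(ii).

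The last case also applies to $\xi=\omega_2$ and gives $n$ Ramsey ultrafilters $\cU^{\omega_2}_k$ in $\bV[G]$. They are pairwise non-isomorphic. Indeed, any permutation $\pi$ lies in some $\bV_\xi$ with $\xi<\omega_2$, and for $k\neq l$ the sets $\pi[\eta^\xi_k]\in\pi(\cU^{\omega_2}_k)$ and $\eta^\xi_l\in\cU^{\omega_2}_l$ are almost disjoint by Lemma~\ref{lem:generic}(ii). The Main Theorem is thereby reduced to the next proposition.

\begin{prp}\label{prp:main}
In $\bV[G]$, every $Q$-point is isomorphic to $\cU^{\omega_2}_k$ for some $k\in n$.
\end{prp}

Its proof needs one lemma. For a strictly increasing $b\in\func$, call $m,j\in\omega$ \emph{$b$-close} if $m\leq b(j)$ and $j\leq b(m)$. For $X\subseteq\omega$, let
\[N_b(X):=\{m\in\omega: m\text{ is $b$-close to some }j\in X\}.\]
The operation $N_b$ commutes with unions and takes finite sets to finite sets. In particular, it preserves $\subseteq^*$.

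\begin{lem}\label{lem:close}
In an extension by $\forcing$, let $C\subseteq\omega$ satisfy $|C\cap\eta(i)|\leq2^{i+1}$ for all $i\in\omega$. Then $C\subseteq^*N_b(\ran\eta)$ for some strictly increasing $b$ from the ground model.
\end{lem}

\begin{proof}
Let $T$ be a condition with stem $s$ that forces the hypothesis for a name $\dot C$. For $t\in T$, put
\[C_t:=\{m\in\omega:\text{some condition with stem $t$ forces }m\in\dot C\}.\]
By Lemma~\ref{lem:changes} for the characteristic function of $\dot C$, we may shrink $T$ so that each $m$ lies in $C_t\setminus C_{t^-}$ for only finitely many $t\in T\setminus\{s\}$. It suffices to find $b$ such that this $T$ forces the conclusion.

Each $C_t$ is finite. To see this, let $F\subseteq C_t$ be finite. Intersecting $T|_t$ with finitely many conditions with stem $t$, we get a condition with stem $t$ that forces $F\subseteq\dot C$. Extending its stem by a large enough entry, we force $F\subseteq\dot C\cap\eta(|t|)$. Hence $|F|\leq2^{|t|+1}$.

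Now consider the ground model relation
\[R:=\{\langle m,\max t\rangle: t\in T\setminus\{s\}\text{ and }m\in C_t\setminus C_{t^-}\}.\]
For each $m$, there are only finitely many $j$ with $\langle m,j\rangle\in R$, by the choice of $T$. For each $j$, there are only finitely many $m$ with $\langle m,j\rangle\in R$, since finitely many nodes end in $j$ and each $C_t$ is finite. So there is a strictly increasing $b$ such that all pairs in $R$ are $b$-close.

Then $T$ forces $\dot C\setminus C_s\subseteq N_b(\ran\eta)$. For suppose that $m\notin C_s$ and that a condition $T'\subseteq T$ with stem $r$ forces $m\in\dot C$. Since $m\in C_r$, there is a node $t$ with $s\subsetneq t\subseteq r$ and $m\in C_t\setminus C_{t^-}$. Thus $m$ is $b$-close to $\max t$, and $T'$ forces $\max t\in\ran\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:main}]
Work in $\bV[G]$ and let $E$ be a $Q$-point.

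\smallskip
\noindent\emph{Step 1. For each $\xi<\omega_2$, there is a strictly increasing $b_\xi\in\bV_\xi$ with $N_{b_\xi}(\ran\eta^\xi)\in E$.}

Put $I_i:=[\eta^\xi(i-1),\eta^\xi(i))$, where $\eta^\xi(-1):=0$, and choose $x\in E$ meeting each $I_i$ at most once. Let $g(i)$ be the element of $x\cap I_i$, or $0$ if there is none. Since $g$ is bounded by $\eta^\xi\in\bV_{\xi+1}$, Lemma~\ref{lem:changes} and Fact~\ref{fct:iteration}(iii) give $c\in\bV_{\xi+1}$ with $g(i)\in c(i)$ and $|c(i)|\leq2^i$ for all $i$. The set
\[C:=\bigcup_{i\in\omega}\bigl(c(i)\cap I_i\bigr)\in\bV_{\xi+1}\]
contains $x$ and satisfies $|C\cap\eta^\xi(i)|\leq2^{i+1}$ for all $i$. Lemma~\ref{lem:close}, applied over $\bV_\xi$, yields $b_\xi$.

\smallskip
\noindent\emph{Step 2. There are $b$ and $k\in n$ such that $N_b(u)\in E$ for all $u\in\cU^{\omega_2}_k$.}

If $\xi$ has cofinality $\omega_1$, then $b_\xi\in\bV_\iota$ for some $\iota<\xi$. By Fodor's lemma, one $\iota$ works for $\aleph_2$ many $\xi$. As $\bV_\iota$ has only $\aleph_1$ reals, there is a single $b$ with $b_\xi=b$ for unboundedly many $\xi<\omega_2$.

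Suppose that for every $k\in n$ there is $u_k\in\cU^{\omega_2}_k$ with $N_b(u_k)\notin E$. Choose $\xi$ with $b_\xi=b$ so large that $u_k\in\cU^\xi_k$ for all $k$. By Lemma~\ref{lem:generic}(i), $\ran\eta^\xi\subseteq^*\bigcup_{k\in n}u_k$. Hence
\[N_b(\ran\eta^\xi)\subseteq^*\bigcup_{k\in n}N_b(u_k)\notin E,\]
contrary to Step~1.

\smallskip
\noindent\emph{Step 3. For this $k$, the $Q$-point $E$ is isomorphic to $\cU:=\cU^{\omega_2}_k$.}

This is a form of the usual argument that nearly coherent $Q$-points are isomorphic. Choose $0=a_0<a_1<\dots$ with $a_{i+1}>b(b(a_i))$. Some $v\in E$ meets each interval $[a_i,a_{i+1})$ at most once, and by keeping only the even or only the odd intervals, we may assume that $v$ never meets two adjacent ones. Then $m'>b(b(m))$ for all $m<m'$ in $v$. No $j$ is $b$-close to both $m$ and $m'$, as this would give $m'\leq b(j)\leq b(b(m))$.

Let $f(j)$ be the unique element of $v$ that is $b$-close to $j$, or $0$ if there is none. For every $u\in\cU$ we have
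\[f[u]\supseteq v\cap N_b(u)\in E.\]
Therefore $f(\cU)=E$, and $f$ is not constant on any element of $\cU$. Since $\cU$ is Ramsey, $f$ is one-to-one on some $u\in\cU$. Split $u$ into two infinite pieces. The restriction of $f$ to the piece that lies in $\cU$ extends to a permutation $\pi$ of $\omega$, and $\pi(\cU)=f(\cU)=E$.
\end{proof}

\begin{rmk}
The additional properties recorded in \cite[Remark~1]{HHO} hold here for the same reasons. Pruning with $A_t:=\omega\setminus f(|t|)$ shows that $\eta$ dominates every ground model function $f$, so $\bV[G]\models\mathfrak{b}=\mathfrak{c}=\omega_2$. Thus $\mathfrak{u}=\mathfrak{d}$, which by Banakh and Blass~\cite{BB} implies that there are $2^{\mathfrak{c}}$ near-coherence classes of ultrafilters.
\end{rmk}

\section{Open Problems}

Step~2 uses that $n$ is finite, and this cannot be avoided. Horvath and \"Ozalp~\cite{number} have shown that the number of $Q$-points is finite, $2^{\mathfrak{d}}$ or $2^{\mathfrak{c}}$, which settles the first problem of \cite{HHO}. All $Q$-points of $\bV[G]$ are Ramsey, so the present proof leaves their second problem untouched.

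\begin{problem}[\cite{HHO}]
Can the $Q$-points form a single isomorphism class that contains no Ramsey ultrafilter?
\end{problem}

\begin{thebibliography}{99}

\bibitem{abraham}
Uri Abraham.
\newblock Proper forcing.
\newblock In {\em Handbook of Set Theory}, pages 333--394. Springer, 2010.

\bibitem{BB}
Taras Banakh and Andreas Blass.
\newblock The number of near-coherence classes of ultrafilters is either finite or $2^{\mathfrak c}$.
\newblock In {\em Set Theory: Centre de Recerca Matem\`atica Barcelona, 2003--2004}, pages 257--273. Birkh\"auser, 2006.

\bibitem{BJ}
Tomek Bartoszy\'nski and Haim Judah.
\newblock {\em Set Theory: On the Structure of the Real Line}.
\newblock A K Peters, 1995.

\bibitem{blass88}
Andreas Blass.
\newblock Selective ultrafilters and homogeneity.
\newblock {\em Annals of Pure and Applied Logic}, 38(3):215--255, 1988.

\bibitem{goldstern}
Martin Goldstern.
\newblock Tools for your forcing construction.
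\newblock In {\em Set Theory of the Reals}, Israel Mathematical Conference Proceedings~6, pages 305--360, 1993.

\bibitem{GNR}
Osvaldo Guzm\'an, Francisco Santiago Nieto-de la Rosa, and Ulises Ariet Ramos-Garc\'ia.
\newblock Properties of Laver forcing associated with a co-ideal expressed via the Kat\v{e}tov order.
\newblock arXiv:2601.09061, 2026.

\bibitem{HHO}
Lorenz Halbeisen, Silvan Horvath, and Tan \"Ozalp.
\newblock There may be exactly $n$ $Q$-points.
\newblock arXiv:2507.15123, 2025.

\bibitem{HHS}
Lorenz Halbeisen, Silvan Horvath, and Saharon Shelah.
\newblock A unique $Q$-point and infinitely many near-coherence classes of ultrafilters.
\newblock arXiv:2505.17960, 2025.

\bibitem{laveruf}
Silvan Horvath and Tan \"Ozalp.
\newblock Laver ultrafilters.
\newblock arXiv:2602.01478, 2026.

\bibitem{number}
Silvan Horvath and Tan \"Ozalp.
\newblock On the number of $Q$-points.
\newblock arXiv:2608.08223, 2026.

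\bibitem{JS}
Haim Judah (Jaime Ihoda) and Saharon Shelah.
\newblock $\Delta^1_2$-sets of reals.
\newblock {\em Annals of Pure and Applied Logic}, 42(3):207--223, 1989.

\bibitem{mildenberger}
Heike Mildenberger.
\newblock Exactly two and exactly three near-coherence classes.
\newblock {\em Journal of Mathematical Logic}, 24(1):2350003, 2024.

\bibitem{miller}
Arnold W. Miller.
\newblock There are no $Q$-points in Laver's model for the Borel conjecture.
\newblock {\em Proceedings of the American Mathematical Society}, 78(1):103--106, 1980.

\bibitem{SS}
Saharon Shelah and Otmar Spinas.
\newblock The distributivity numbers of finite products of $\mathcal{P}(\omega)/\mathrm{fin}$.
\newblock {\em Fundamenta Mathematicae}, 158(1):81--93, 1998.

\end{thebibliography}

\end{document}
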